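\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lb}{\overline{\Delta}_b}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A weighted energy proof of partial regularity]
{A weighted energy proof of the Caffarelli--Kohn--Nirenberg theorem
for the hyperdissipative Navier--Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Colombo, De Lellis and Massaccesi:
if $1<\alpha\le\frac54$, the singular set of a suitable weak solution of the
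Navier--Stokes system with dissipation $(-\Delta)^\alpha$ is
$\cP^{5-4\alpha}$-negligible. The proof rests on one differential inequality
for the kinetic energy with the weight $r/(r^2+|x|^2)$, where $r$ shrinks in time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an exponent $1<\alpha\le\frac54$ and let $\Lambda$ be the Fourier multiplier
with symbol $|\xi|$, so that $\Lambda^{2\alpha}=(-\Delta)^\alpha$. We study the
Cauchy problem in $\RR^3$ for the hyperdissipative Navier--Stokes system
\begin{equation}\label{e:NS}
\left\{
\begin{array}{l}
\partial_t u+(u\cdot\nabla)u+\nabla p=-\Lambda^{2\alpha}u,\\[2pt]
\dv u=0,\qquad u(\cdot,0)=u_0 .
\end{array}\right.
\end{equation}
At the endpoint $\alpha=\frac54$ smooth solutions exist for all times
\cite{Lions}. Below it the energy is supercritical, and one asks how large the
singular set of a weak solution in the sense of Leray \cite{Leray} can be.

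For the classical system, $\alpha=1$, the space-time theory was started by
Scheffer \cite{Scheffer}. Caffarelli, Kohn and Nirenberg \cite{CKN} then showed
that a local energy inequality forces the singular set to have vanishing
one-dimensional parabolic measure. Tang and Yu \cite{TY} treated
$\frac34<\alpha<1$; see also \cite{KO}. For $1<\alpha<\frac54$, Katz and
Pavlovi\'c \cite{KP} bounded by $5-4\alpha$ the dimension of the singular set at
the first blow-up time. The complete analogue of \cite{CKN} is due to Colombo,
De Lellis and Massaccesi \cite{CDM}. Later papers deal with the stationary
problem \cite{Chen}, with the box-counting dimension \cite{Jo}, and with the
spatial singular set of arbitrary Leray--Hopf solutions at the ends of their
intervals of regularity \cite{Oz}. We do not know of a second proof of the
theorem of \cite{CDM}. This note provides one which is considerably shorter.

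\subsection{The partial regularity theorem}
For $z=(x,t)$ let $Q_\rho(z)=B_\rho(x)\times(t-\rho^{2\alpha},t]$. The parabolic
Hausdorff measure of $S\subset\RR^3\times\RR$ is
\[
\cP^\beta(S)=\lim_{\sigma\downarrow0}\;\inf\Big\{\sum_i\rho_i^\beta\;:\;
S\subset\bigcup_iQ_{\rho_i}(z_i),\ \rho_i<\sigma\Big\}.
\]
Let $u$ be a solution on $\RR^3\times(0,T)$. A point $z\in\RR^3\times(0,T]$ is
\emph{regular} if $u$ is continuous on some $Q_\rho(z)$, and ${\rm Sing}\,u$ is
the set of the remaining points. Continuity is always understood up to a
modification on a null set. The notions of solution are those of \cite{CDM} and
are recalled in Section~\ref{s:suitable}. We prove
\cite[Theorems 1.1 and 1.2]{CDM}:

\begin{theorem}\label{t:main}
Let $\alpha\in(1,\frac54]$. Every divergence-free $u_0\in L^2(\RR^3)$ is the
initial datum of a Leray--Hopf weak solution of \eqref{e:NS} on
$\RR^3\times(0,\infty)$ whose singular set is relatively closed and satisfies
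$\cP^{5-4\alpha}({\rm Sing}\,u)=0$.
\end{theorem}

\begin{theorem}\label{t:all}
Let $\alpha\in(1,\frac54]$. For every suitable weak solution of \eqref{e:NS} on
$\RR^3\times(0,T)$ the set ${\rm Sing}\,u$ is relatively closed and
$\cP^{5-4\alpha}({\rm Sing}\,u)=0$.
\end{theorem}

\subsection{A weighted energy}
In \cite{CDM} a first $\eps$-regularity theorem is obtained from a Caccioppoli
inequality in an extended half space, a compactness lemma, H\"older estimates for
the linearized system and the decay of an excess with nonlocal tails. A further
iteration on six scale-invariant quantities links it to the dissipation.
We replace all these steps by the study of one function of time,
\[
\Phi(t)=\int_{\RR^3}\frac{r(t)}{r(t)^2+|x-x_0|^2}\,|u(x,t)|^2\,dx,
\qquad r(t)^{2\alpha}=\lambda(t_0-t).
\]
The main observation is that, for a suitable $\lambda$, the linear part of the
equation makes $\Phi$ decrease, although $\Lambda^{2\alpha}$ has no maximum
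principle. The reciprocal of the weight is a quadratic polynomial, which the
Fourier transform turns into a second order differential operator. The claim
then reduces to the inequalities of Hardy and Heisenberg.

The weight also decays slowly enough for the Calder\'on--Zygmund inequality to
hold. Thus the pressure needs no decomposition, and there are no tails to track.
The nonlinear terms cost at most $Cr^{6\alpha-8}\Phi^3$, and $r^{6\alpha-8}$ is
integrable in time exactly when $\alpha>1$. Hence $\Phi$ stays bounded once the
scale-invariant quantity $r^{4\alpha-4}\Phi$ is small. A bound on $\Phi$ is
subcritical, and Duhamel's formula converts it into continuity.

\subsection{Plan of the paper}
Section~\ref{s:suitable} contains the definitions and states two
$\eps$-regularity criteria. The inequality for $\Phi$ is proved in
Section~\ref{s:energy}. The two criteria are derived from it in
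Sections~\ref{s:slice} and~\ref{s:CKN}, and Section~\ref{s:final} completes the
proofs of the theorems above. Appendix~\ref{a:ex} constructs suitable weak
solutions. Appendix~\ref{a:ext} checks that our form of the local energy
inequality is equivalent to that of \cite{CDM}; it is the only place where an
extension is used.

\subsection{Credits and final remarks}
Test functions which concentrate at a space-time point go back to
\cite{Scheffer,CKN}. For $\alpha=1$, regularity criteria involving a weighted or
local energy at one time appear in \cite[Theorem D]{CKN} and \cite{KMT}. Our
estimate of the nonlinear terms, and the cubic Gronwall argument which follows
it, are those of Fern\'andez-Dalgo and Lemari\'e-Rieusset \cite{FL}, who work
with $\alpha=1$ and time-independent weights. Weighted positivity as a substitute
for the maximum principle is an idea of Maz'ya, carried over to fractional
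Laplacians by Eilertsen \cite{Ei}; there the weight is the elliptic fundamental
solution. Lemma~\ref{l:morrey} is a version of the Morrey space bootstrap of
O'Leary \cite{OL} and Kukavica \cite{Ku}. That for $\alpha>1$ the dissipation
controls lower order norms without help from the equation was observed in
\cite[Lemma 7.1]{CDM}, and Lemma~\ref{l:sobolev} exploits the same fact. The
covering argument and the construction of solutions are the classical ones of
\cite{CKN} and \cite{Leray}. What we believe to be new is Lemma~\ref{l:key} and
the way it is used.

No result of \cite{CDM} is used below. That paper also contains a H\"older
estimate under a maximal function hypothesis, with corollaries on box-counting
dimension and stability. These are not needed for Theorems~\ref{t:main}
and~\ref{t:all}, and we do not reprove them.

\section{Suitable weak solutions}\label{s:suitable}

The letters $C,c$ denote positive constants depending only on $\alpha$, and
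$\|\cdot\|_q$ is the norm of $L^q(\RR^3)$. The Fourier transform is unitary,
$R_i$ are the Riesz transforms and $\PP$ is the Leray projection. We take
$T<\infty$; a solution on $(0,\infty)$ is a solution on $(0,T)$ for every $T$.
Inside integrals, $u$ is extended by zero for $t\notin(0,T)$.

Besides textbook facts (the Sobolev and Hardy--Littlewood--Sobolev inequalities,
the $5r$-covering lemma, the Aubin--Lions lemma) we use the weighted
Calder\'on--Zygmund inequality
\begin{equation}\label{e:CZ}
\int_{\RR^3}\frac{|R_if|^q}{(1+|x|)^{a}}\le
C_{q,a}\int_{\RR^3}\frac{|f|^q}{(1+|x|)^{a}},\qquad 1<q<\infty,\quad 0\le a<3 .
\end{equation}
It holds because $(1+|x|)^{-a}$ is an $A_q$ weight; see \cite[Chapter V]{Stein}
and \cite[Lemmas 1 and 2]{FL}.

\subsection{Leray--Hopf weak solutions}

\begin{definition}\label{d:LH}
Given a divergence-free $u_0\in L^2$, we call $(u,p)$ a \emph{Leray--Hopf weak
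solution} on $\RR^3\times(0,T)$ if
\begin{itemize}
\item[(a)] $u\in L^\infty(0,T;L^2)\cap L^2(0,T;H^\alpha)$ and $\dv u=0$;
\item[(b)] \eqref{e:NS} holds weakly against divergence-free fields in
$C_c^\infty(\RR^3\times[0,T))$;
\item[(c)] $p=\sum_{i,j}R_iR_j(u_iu_j)$;
\item[(d)] $\|u(t)\|_2^2+2\int_s^t\|\Lambda^\alpha u\|_2^2\le\|u(s)\|_2^2$ for
$s=0$ and for a.e.\ $s>0$, and for all $t>s$.
\end{itemize}
\end{definition}

By Sobolev's inequality and interpolation,
$u\in (L^2\cap L^{10/3})(\RR^3\times(0,T))$. In particular $u\in L^3$ and
$p\in L^{3/2}$ on $\RR^3\times(0,T)$. We denote by $G\subset(0,T)$ the set of
Lebesgue points of $t\mapsto u(t)\in L^2(\RR^3)$. It has full measure.

\subsection{The local energy inequality}
By interpolation between $L^2$ and $H^2$, multiplication by $\phi$ has norm at
most $C\|\phi\|_{C^2}$ on $H^\alpha$. Hence, if $\|\phi\|_{C^2}<\infty$, the
quadratic form
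\[
\cD(v;\phi):=\int_{\RR^3}\Lambda^\alpha v\cdot\Lambda^\alpha(\phi v)\,dx
\]
is continuous on $H^\alpha$. Fix $\chi\in C_c^\infty(B_2;[0,1])$ with $\chi=1$ on
$B_1$ and set $\chi_R=\chi(\cdot/R)$ for $R\ge1$. The same bound and the density
of $C_c^\infty$ show that $\chi_Rv\to v$ in $H^\alpha$ as $R\to\infty$.

\begin{definition}\label{d:suitable}
A Leray--Hopf weak solution is \emph{suitable} if, for every nonnegative
$\phi\in C_c^\infty(\RR^3\times(0,T))$,
\begin{equation}\label{e:LEI}
2\int_0^T\cD(u;\phi)\,dt\le\int_0^T\!\!\int_{\RR^3}
\Big(|u|^2\partial_t\phi+(|u|^2+2p)\,u\cdot\nabla\phi\Big)\,dx\,dt .
\end{equation}
\end{definition}

In \cite{CDM} the left hand side is expressed through an extension of $u$ to a
half space. The next two statements are proved in Appendices~\ref{a:ext}
and~\ref{a:ex}, respectively.

\begin{propos}\label{p:equiv}
Definition~\ref{d:suitable} is equivalent to \cite[Definition 2.7]{CDM}.
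\end{propos}

\begin{theorem}\label{t:exist}
Every divergence-free $u_0\in L^2$ is the initial datum of a suitable weak
solution on $\RR^3\times(0,\infty)$.
\end{theorem}

\subsection{The two $\eps$-regularity criteria}
In both statements $(u,p)$ is a suitable weak solution on $\RR^3\times(0,T)$ and
$z_0=(x_0,t_0)\in\RR^3\times(0,T]$. Neighborhoods are relative to
$\RR^3\times(0,T]$, and the constants $\lambda,\eps,\delta$ depend only on
$\alpha$.

\begin{theorem}\label{t:slice}
There are $\lambda>1$ and $\eps>0$ with the following property. If, for some
$s\in G$ with $s<t_0$ and for $r_0=(\lambda(t_0-s))^{1/(2\alpha)}$,
\begin{equation}\label{e:small}
r_0^{4\alpha-3}\int_{\RR^3}\frac{|u(x,s)|^2}{r_0^2+|x-x_0|^2}\,dx<\eps ,
\end{equation}
then $u$ is continuous in a neighborhood of $z_0$.
\end{theorem}

\begin{theorem}\label{t:CKN}
There is $\delta>0$ such that $u$ is continuous in a neighborhood of $z_0$
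whenever
\[
\limsup_{\rho\downarrow0}E(\rho)<\delta,\qquad\text{where}\quad
E(\rho):=\frac1{\rho^{5-4\alpha}}\int_{Q_\rho(z_0)}|\Lambda^\alpha u|^2\,dx\,dt .
\]
\end{theorem}

\section{The weighted energy inequality}\label{s:energy}

We first enlarge the class of test functions.

\begin{lemma}\label{l:test}
Let $(u,p)$ be suitable and let $s<t$ belong to $G$. If $\phi\ge0$ is smooth on
$\RR^3\times[s,t]$ and bounded together with its derivatives, then
\[
\int_{\RR^3}\phi|u|^2\,dx\,\Big|_s^t\le\int_s^t\Big[-2\cD(u;\phi)+
\int_{\RR^3}\Big(|u|^2\partial_t\phi+(|u|^2+2p)\,u\cdot\nabla\phi\Big)dx\Big]d\tau .
\]
\end{lemma}

\begin{proof}
Let $\eta\in C_c^\infty((s,t);[0,1])$ equal $1$ on $[s+h,t-h]$, with
$|\eta'|\le C/h$. Use \eqref{e:LEI} with $\eta\chi_R\phi$. We may let
$R\to\infty$, because $\chi_R\phi u\to\phi u$ in $L^2(s,t;H^\alpha)$ and
$|u|^2+|u|^3+|p||u|$ is integrable. Then let $h\to0$, using $s,t\in G$ for the
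term with $\eta'$.
\end{proof}

From now on we set
\[
w(x):=(1+|x|^2)^{-1/2},\qquad
\gamma:=\frac{\alpha(2\alpha+1)}{(\alpha+\frac12)^2+\frac32},\qquad
\kappa:=\gamma\Big(\frac32\Big)^{\alpha-1},\qquad \lambda:=4\alpha\kappa .
\]
We have $\gamma<1$, because this is equivalent to $\alpha^2<\frac74$. Also
$\gamma>\frac12$, so $\lambda>1$. The next lemma is the heart of the proof.

\begin{lemma}\label{l:key}
For every $v\in H^\alpha(\RR^3;\RR^3)$,
\begin{equation}\label{e:key}
\cD(v;w^2)+\kappa\int_{\RR^3}(|x|^2-1)\,w^4|v|^2\,dx\ \ge\
c\,\big(\|wv\|_2^2+\|wv\|_6^2\big).
\end{equation}
\end{lemma}

\begin{proof}
All terms are continuous on $H^\alpha$, so we may take $v$ in the Schwartz class.
Put
\[
f:=w^2v,\qquad g:=\hat f,\qquad V:=(f,x_1f,x_2f,x_3f).
\]
Then $|V|=w|v|$ and, by Plancherel's identity,
\[
\|V\|_2^2=\int\big(|g|^2+|\nabla g|^2\big)\,d\xi,\qquad
\|\Lambda^\alpha V\|_2^2=\int|\xi|^{2\alpha}\big(|g|^2+|\nabla g|^2\big)\,d\xi .
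\]
Since $v=(1+|x|^2)f$, we have $\hat v=g-\Delta g$. We use
${\rm Re}\,(\bar g\cdot\Delta g)=\frac12\Delta|g|^2-|\nabla g|^2$ and
$\Delta|\xi|^{2\alpha}=2\alpha(2\alpha+1)|\xi|^{2\alpha-2}$ to obtain
\begin{equation}\label{e:identity}
\cD(v;w^2)={\rm Re}\int|\xi|^{2\alpha}\,\bar g\cdot(g-\Delta g)
=\|\Lambda^\alpha V\|_2^2-\alpha(2\alpha+1)\int|\xi|^{2\alpha-2}|g|^2 .
\end{equation}

For $\beta\ge0$, integrating $\dv(|\xi|^\beta|g|^2\xi)$ over $\RR^3$ gives
\[
(3+\beta)\int|\xi|^\beta|g|^2\le2\int|\xi|^{\beta+1}|g||\nabla g| .
\]
With $\beta=2\alpha-2$ and $\beta=0$, the Cauchy--Schwarz inequality yields the
inequalities of Hardy and Heisenberg:
\begin{equation}\label{e:HH}
\int|\xi|^{2\alpha}|\nabla g|^2\ge\Big(\alpha+\frac12\Big)^2\int|\xi|^{2\alpha-2}|g|^2,
\qquad
\int\big(|\nabla g|^2+|\xi|^2|g|^2\big)\ge3\int|g|^2 .
\end{equation}
Apply the first one to the portion $\gamma\|\Lambda^\alpha V\|_2^2$ of
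\eqref{e:identity}. By the choice of $\gamma$,
\[
\cD(v;w^2)-(1-\gamma)\|\Lambda^\alpha V\|_2^2
\ge\gamma\int|\xi|^{2\alpha-2}\Big(|\xi|^2-\frac32\Big)|g|^2
\ge\kappa\int\Big(|\xi|^2-\frac32\Big)|g|^2 .
\]
The last step holds because $|\xi|^{2\alpha-2}-(\frac32)^{\alpha-1}$ and
$|\xi|^2-\frac32$ have the same sign.

The second term in \eqref{e:key} equals $\kappa\int(|\nabla g|^2-|g|^2)$. So the
left hand side of \eqref{e:key} is at least
\[
(1-\gamma)\|\Lambda^\alpha V\|_2^2
+\kappa\int\Big(|\nabla g|^2+|\xi|^2|g|^2-\frac52|g|^2\Big)
\ge(1-\gamma)\|\Lambda^\alpha V\|_2^2+\frac\kappa8\|V\|_2^2 ,
\]
where we used $\frac78$ of the second inequality in \eqref{e:HH}. We conclude by
the embedding $H^\alpha\subset L^6$ and $|V|=w|v|$.
\end{proof}

Now fix $z_0=(x_0,t_0)\in\RR^3\times(0,\infty)$, where $t_0>T$ is allowed. For
$0<t<\min\{t_0,T\}$ define
\begin{equation}\label{e:defs}
\begin{gathered}
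r(t):=(\lambda(t_0-t))^{1/(2\alpha)},\qquad U(y,t):=r(t)\,u(x_0+r(t)y,t),\\
\Phi(t):=\|wU(\cdot,t)\|_2^2=\int_{\RR^3}\frac{r(t)\,|u(x,t)|^2}{r(t)^2+|x-x_0|^2}\,dx,
\qquad \Gamma(t):=\|wU(\cdot,t)\|_6^2 .
\end{gathered}
\end{equation}
Away from $t_0$ the function $\Phi$ is bounded and $\Gamma$ is integrable.

\begin{propos}\label{p:ODE}
There is $C_1=C_1(\alpha)$ such that, for every suitable weak solution and all
$s,t\in G$ with $s<t<t_0$,
\begin{align}
\Phi(t)&\le\Phi(s)+C_1\int_s^tr^{6\alpha-8}\,\Phi^3\,d\tau,\label{e:cubic}\\
\Phi(t)&\le\Phi(s)+C_1\int_s^tr^{2\alpha-4}\,\Gamma\,\Phi\,d\tau.\label{e:linear}
\end{align}
\end{propos}

\begin{proof}
We apply Lemma~\ref{l:test} to $\phi=r/(r^2+|x-x_0|^2)$. Let
$P(y,t):=r^2p(x_0+ry,t)$, so that $P=\sum R_iR_j(U_iU_j)$. Since
$r'=-2\kappa r^{1-2\alpha}$, the substitution $x=x_0+ry$ gives
\begin{align*}
-2\cD(u;\phi)+\int|u|^2\partial_t\phi\,dx
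&=-2r^{-2\alpha}\Big(\cD(U;w^2)+\kappa\int(|y|^2-1)w^4|U|^2\,dy\Big),\\
\int(|u|^2+2p)\,u\cdot\nabla\phi\,dx
&=r^{-2}\int(|U|^2+2P)\,U\cdot\nabla(w^2)\,dy .
\end{align*}
The first line is at most $-cr^{-2\alpha}(\Phi+\Gamma)$ by Lemma~\ref{l:key}. In
the second we use $|\nabla(w^2)|\le2w^3$, H\"older's inequality, and
\eqref{e:CZ} with $q=\frac65$, $a=\frac{12}5$. The last integral is then at most
\[
C\big\|w^2(|U|^2+|P|)\big\|_{6/5}\|wU\|_6\le C\|wU\|_{12/5}^2\|wU\|_6
\le C\|wU\|_2^{3/2}\|wU\|_6^{3/2}.
\]
Therefore
\[
\Phi(t)-\Phi(s)\le\int_s^t\Big(Cr^{-2}(\Phi\Gamma)^{3/4}
-cr^{-2\alpha}(\Phi+\Gamma)\Big)\,d\tau .
\]
Young's inequality now gives \eqref{e:cubic} and \eqref{e:linear}, because
\begin{align*}
r^{-2}(\Phi\Gamma)^{3/4}&=\big(r^{6\alpha-8}\Phi^3\big)^{1/4}\big(r^{-2\alpha}\Gamma\big)^{3/4},\\
r^{-2}(\Phi\Gamma)^{3/4}&\le\big(r^{2\alpha-4}\Gamma\Phi\big)^{1/2}
\big(r^{-2\alpha}(\Phi+\Gamma)\big)^{1/2}.\qedhere
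\end{align*}
\end{proof}

\section{A Morrey bound and proof of Theorem \ref{t:slice}}\label{s:slice}

The following lemma uses only the integral form of the equation.

\begin{lemma}\label{l:morrey}
Let $u$ be a Leray--Hopf weak solution and let $\Omega$ be relatively open in
$\RR^3\times(0,T]$. Assume that, for some $M,\rho_0>0$,
\begin{equation}\label{e:morrey}
\int_{Q_\rho(z)}|u|^2\le M\rho^{1+2\alpha}\qquad
\text{for all }z\in\Omega,\ 0<\rho\le\rho_0 .
\end{equation}
Then $u$ is continuous in $\Omega$.
\end{lemma}

\begin{proof}
{\bf Step 1: decomposition.} By Definition~\ref{d:LH},
$\partial_tu+\Lambda^{2\alpha}u=-\PP\dv(u\otimes u)$ with
$u\otimes u\in L^1(0,T;L^1\cap L^2)$. Duhamel's formula reads
\[
u=e^{-t\Lambda^{2\alpha}}u_0+\cK*(u\otimes u)\qquad\text{on }\RR^3\times(0,T).
\]
Here the convolution is in space-time, $\cK(\cdot,t)$ is the kernel of
$-e^{-t\Lambda^{2\alpha}}\PP\dv$ for $t>0$, and $\cK=0$ for $t\le0$. We have
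\begin{equation}\label{e:kernel}
|\cK|\le Cd^{-4},\qquad\text{where}\quad d(x,t):=\max\{|x|,|t|^{1/(2\alpha)}\}.
\end{equation}
Indeed, the symbol of $\cK(\cdot,t)$ is $e^{-t|\xi|^{2\alpha}}$ times a
$1$-homogeneous function which is smooth for $\xi\ne0$. Its $L^1$ norm is
$Ct^{-4/(2\alpha)}$, which gives one half of \eqref{e:kernel}. Its derivatives of
order $k$ are bounded by $C_k|\xi|^{1-k}$, uniformly in $t$. Split the Fourier
integral with the cut-off $\chi(|x|\xi)$. The inner part is at most $C|x|^{-4}$.
After five integrations by parts the outer part is at most
$C|x|^{-5}\int_{|\xi|>1/|x|}|\xi|^{-4}d\xi=C|x|^{-4}$.

For $j\ge0$ let $\cK_j:=\cK\,\mathbf 1_{\{2^{-j-1}\le d<2^{-j}\}}$ and
$v_j:=\cK_j*(u\otimes u)$. By \eqref{e:kernel},
\begin{equation}\label{e:pieces}
\|\cK_j\|_{L^1(\RR^4)}\le C2^{-j(2\alpha-1)},\qquad
|v_j(z)|\le C2^{4j}\int_{Q_{2^{-j}}(z)}|u|^2 .
\end{equation}
Thus $u=v+\sum_{j\ge0}v_j$, where the series converges in $L^1$ and
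\[
v=e^{-t\Lambda^{2\alpha}}u_0+(\cK\,\mathbf 1_{\{d\ge1\}})*(u\otimes u).
\]
The convolution of a bounded function with an integrable one is continuous. Hence
$v$ and every $v_j$ are continuous for $t>0$, and it suffices to show that
$\sum v_j$ converges uniformly on each compact set $A\subset\Omega$.

\medskip
{\bf Step 2: bootstrap.} For large $j$ the cylinders $Q_{2^{-j}}(z)$, $z\in A$,
lie in a fixed compact subset of $\Omega$. We consider only such $j$, and we let
$C'$ denote constants independent of $j$. Suppose that
$u\in L^m_{\rm loc}(\Omega)$ for some $m\ge2$. By \eqref{e:pieces}, Young's
convolution inequality and \eqref{e:morrey},
\[
\|v_j\|_{L^{m/2}(A)}\le C'2^{-j(2\alpha-1)},\qquad
\|v_j\|_{L^\infty(A)}\le C'2^{j(3-2\alpha)} .
\]
Consequently
\[
\|v_j\|_{L^{\alpha m}(A)}\le\|v_j\|_{L^{m/2}(A)}^{\frac1{2\alpha}}
\|v_j\|_{L^\infty(A)}^{1-\frac1{2\alpha}}\le C'2^{-j(2\alpha-1)(\alpha-1)/\alpha}.
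\]
This is summable, so $u\in L^{\alpha m}_{\rm loc}(\Omega)$. Starting from $m=2$
we reach $u\in L^{10}_{\rm loc}(\Omega)$ in finitely many steps. Now
\eqref{e:pieces} and H\"older's inequality give
\[
\|v_j\|_{L^\infty(A)}\le C'2^{4j}2^{-\frac45(3+2\alpha)j}=C'2^{-\frac85(\alpha-1)j},
\]
which is summable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:slice}]
Write $r_z,\Phi_z$ for the functions in \eqref{e:defs} with $z=(x_1,t_1)$ in
place of $z_0$. Both $r_z(s)$ and $\Phi_z(s)$ depend continuously on $z$. By
\eqref{e:small} there is an open set $N\subset\RR^3\times(s,\infty)$ containing
$z_0$ such that, for all $z\in N$,
\[
r_z(s)\ge r_0/2\qquad\text{and}\qquad\Phi_z(s)<\eps\,r_z(s)^{4-4\alpha}.
\]
Fix $z\in N$. For $s\le t<\min\{t_1,T\}$ put
\[
Y(t):=\eps\,r_z(s)^{4-4\alpha}+C_1\int_s^tr_z^{6\alpha-8}\Phi_z^3\,d\tau .
\]
By \eqref{e:cubic} we have $\Phi_z(t)\le Y(t)$ whenever $t\in G$. Hence
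$(Y^{-2})'\ge-2C_1r_z^{6\alpha-8}$ almost everywhere. Since $\alpha>1$,
\[
2C_1\int_s^{t_1}r_z^{6\alpha-8}\,d\tau
=\frac{C_1}{\kappa}\int_0^{r_z(s)}\rho^{8\alpha-9}\,d\rho=C_2\,r_z(s)^{8\alpha-8},
\qquad C_2:=\frac{C_1}{8\kappa(\alpha-1)} .
\]
Therefore $Y^{-2}\ge(\eps^{-2}-C_2)\,r_z(s)^{8\alpha-8}$. We choose
$\eps:=(1+C_2)^{-1/2}$ and conclude that
\begin{equation}\label{e:bounded}
\Phi_z(t)\le M:=(r_0/2)^{4-4\alpha}\qquad\text{for all }z\in N,\ t\in G\cap(s,t_1).
\end{equation}

Let $(x,t)$ be close to $z_0$ with $t\in G$, and let $\rho$ be small. Then
$z:=(x,t+\rho^{2\alpha}/\lambda)$ belongs to $N$ and $r_z(t)=\rho$. The weight in
$\Phi_z(t)$ is at least $1/(2\rho)$ on $B_\rho(x)$, so \eqref{e:bounded} gives
\[
\int_{B_\rho(x)}|u(\cdot,t)|^2\le2M\rho .
\]
Integrating in time we obtain \eqref{e:morrey} in a neighborhood of $z_0$, and
Lemma~\ref{l:morrey} applies.
\end{proof}

\section{Proof of the Caffarelli--Kohn--Nirenberg criterion}\label{s:CKN}

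To use \eqref{e:linear} we must bound $\Gamma$ by the dissipation. This is a
localized Sobolev inequality.

\begin{lemma}\label{l:sobolev}
For every $v\in H^\alpha(\RR^3)$,
\[
\|wv\|_6\le C\sum_{k\ge0}2^{k(\alpha-\frac32)}\|\Lambda^\alpha v\|_{L^2(B_{2^k})}.
\]
\end{lemma}

\begin{proof}
Call the sum $\Sigma$. The operator $\Lambda^{-\alpha}$ has kernel
$c|x|^{\alpha-3}$ and maps $L^2$ to $L^{6/(3-2\alpha)}$. Given $R=2^j\ge1$, write
$\Lambda^\alpha v=h_1+h_2$ with $h_1=\mathbf 1_{B_{2R}}\Lambda^\alpha v$. Since
$\frac6{3-2\alpha}\ge6$, H\"older's inequality gives
\[
\|\Lambda^{-\alpha}h_1\|_{L^6(B_R)}\le CR^{\alpha-1}\|h_1\|_2\le CR^{1/2}\Sigma .
\]
On $B_R$ we have
$|\Lambda^{-\alpha}h_2|\le C\sum_{k\ge j+2}2^{k(\alpha-3)}
\|\Lambda^\alpha v\|_{L^1(B_{2^k})}\le C\Sigma$.
Hence $\|v\|_{L^6(B_R)}\le CR^{1/2}\Sigma$, and
$\|wv\|_6\le C\sum_{j\ge0}2^{-j}\|v\|_{L^6(B_{2^j})}\le C\Sigma$.
\end{proof}

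\begin{proof}[Proof of Theorem \ref{t:CKN}]
We use the notation \eqref{e:defs}. For small $\rho$ let
$I_\rho:=\{t:\rho/2<r(t)\le\rho\}$. Since $\lambda>1$, this interval lies in
$(t_0-\rho^{2\alpha},t_0)$.

\medskip
{\bf Step 1.} We claim that, if $\delta$ is small enough, then
\begin{equation}\label{e:dyadic}
C_1\int_{I_\rho}r^{2\alpha-4}\,\Gamma\,dt\le(\alpha-1)\log2
\qquad\text{for all sufficiently small }\rho .
\end{equation}
By scaling, $\|\Lambda^\alpha U\|_{L^2(B_{2^k})}
=r^{\alpha-\frac12}\|\Lambda^\alpha u\|_{L^2(B_{2^kr}(x_0))}$. So
Lemma~\ref{l:sobolev} gives, for a.e.\ $t\in I_\rho$,
\[
r^{\alpha-2}\,\Gamma^{1/2}\le C\rho^{2\alpha-\frac52}\sum_{k\ge0}
2^{k(\alpha-\frac32)}\|\Lambda^\alpha u(t)\|_{L^2(B_{2^k\rho}(x_0))}.
\]
Taking norms in $L^2(I_\rho)$ we find
\[
\Big(\int_{I_\rho}r^{2\alpha-4}\,\Gamma\,dt\Big)^{1/2}
\le C\sum_{k\ge0}2^{-k(\alpha-1)}E(2^k\rho)^{1/2}.
\]
The function $E$ is bounded near $0$ by assumption. It is bounded away from the
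origin because $5-4\alpha\ge0$ and $\Lambda^\alpha u\in L^2$. By the reverse
Fatou lemma, the upper limit of the right hand side as $\rho\downarrow0$ is at
most $C\delta^{1/2}$. This proves the claim.

\medskip
{\bf Step 2.} We show that \eqref{e:dyadic} implies continuity near $z_0$. Fix
$s\in G$, $s<t_0$, such that \eqref{e:dyadic} holds for all $\rho\le r(s)$. If
$t\in G\cap(s,t_0)$, then $[s,t]$ is covered by at most $1+\log_2(r(s)/r(t))$ of
the intervals $I_{2^{-j}r(s)}$, $j\ge0$. Gronwall's lemma applied to
\eqref{e:linear} yields
\[
\Phi(t)\le\Phi(s)\Big(\frac{2r(s)}{r(t)}\Big)^{\alpha-1}.
\]
Hence $r(t)^{4\alpha-4}\Phi(t)\to0$ as $t\uparrow t_0$ in $G$. In particular
\eqref{e:small} holds at some time of $G$, and Theorem~\ref{t:slice} applies.
\end{proof}

\section{Proofs of Theorems \ref{t:main} and \ref{t:all}}\label{s:final}

\begin{proof}[Proof of Theorem \ref{t:all}]
{\bf The singular set is closed.} Let $z_0$ be regular, so that $u$ is bounded on
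some $Q_R(z_0)$. Split $\|wU\|_6$ into the regions $|y|<R/r$ and $|y|\ge R/r$,
and note that $w\in L^6$ and that $w\le r/R$ on the second region. For a.e.\ $t$
close to $t_0$ this gives $\Gamma(t)\le C'r(t)^2(1+\|u(t)\|_6^2)$, with $C'$
independent of $t$. So $r^{2\alpha-4}\Gamma$ is integrable up to $t_0$ and
\eqref{e:dyadic} holds. By Step 2 above, $u$ is continuous in a neighborhood of
$z_0$. Thus the regular set is relatively open.

\medskip
{\bf The singular set is negligible.} Let $\beta=5-4\alpha$ and consider the
finite measure $\mu=|\Lambda^\alpha u|^2\,dx\,dt$. Let
$D_\rho(z)\supset Q_\rho(z)$ be the open ball for the metric $d(z-z')$ of
\eqref{e:kernel}. Fix $\sigma>0$. By Theorem~\ref{t:CKN}, every singular point
$z$ has a radius $\rho<\sigma$ with $\mu(D_\rho(z))\ge\frac\delta2\rho^\beta$.
The $5r$-covering lemma selects countably many disjoint balls $D_{\rho_i}(z_i)$
of this kind such that the $D_{5\rho_i}(z_i)$ cover ${\rm Sing}\,u$. Each
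$D_{5\rho_i}(z_i)$ lies in a cylinder $Q_{10\rho_i}(z_i')$. With
$O_\sigma:=\bigcup_iD_{\rho_i}(z_i)$ we have
\[
\sum_i\rho_i^\beta\le\frac2\delta\,\mu(O_\sigma),\qquad
|O_\sigma|\le C\sigma^{3+2\alpha-\beta}\sum_i\rho_i^\beta
\le C\sigma^{6\alpha-2}\mu(\RR^4).
\]
So $|O_\sigma|\to0$ as $\sigma\downarrow0$. As $\mu$ is finite and absolutely
continuous, also $\mu(O_\sigma)\to0$. The first inequality now shows that
$\cP^\beta({\rm Sing}\,u)=0$.

The case $T=\infty$ follows by countable subadditivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Apply Theorem~\ref{t:all} to the solution given by Theorem~\ref{t:exist}.
\end{proof}

\appendix

\section{Existence of suitable weak solutions}\label{a:ex}

We prove Theorem~\ref{t:exist} by Leray's method. For
$\phi\in C_c^\infty(\RR^3)$ and $v\in H^\alpha$ we have
\begin{equation}\label{e:comm}
\begin{gathered}
\cD(v;\phi)=\int\phi|\Lambda^\alpha v|^2+\int\Lambda^\alpha v\cdot[\Lambda^\alpha,\phi]v,\\
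\|[\Lambda^\alpha,\phi]v\|_2\le C\|v\|_{H^1}\int(|\zeta|+|\zeta|^\alpha)|\hat\phi(\zeta)|\,d\zeta .
\end{gathered}
\end{equation}
The estimate follows from Young's convolution inequality in Fourier variables,
since
$\big||\xi+\zeta|^\alpha-|\xi|^\alpha\big|\le C(|\zeta|+|\zeta|^\alpha)(1+|\xi|)$.

\medskip
{\bf Step 1: approximation.} Let $J_k$ be the spatial mollification at scale
$1/k$ and consider
\[
\partial_tu^k+\Lambda^{2\alpha}u^k+\PP\big((J_ku^k\cdot\nabla)u^k\big)=0,
\qquad u^k(0)=u_0 .
\]
The operator $e^{-t\Lambda^{2\alpha}}\PP\dv$ has norm at most
$Ct^{-1/(2\alpha)}$ on $L^2$, and $J_k$ maps $L^2$ to $L^\infty$. The contraction
principle therefore gives a divergence-free solution in $C([0,\tau];L^2)$, with
$\tau$ depending only on $\alpha$, $k$ and an upper bound for $\|u_0\|_2$. The
nonlinear term belongs to $L^2_tH^{-1}$, so $u^k\in L^2_tH^\alpha$ and
$\partial_tu^k\in L^2_tH^{-\alpha}$. The pressure is
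$p^k=\sum R_iR_j(u^k_iJ_ku^k_j)\in L^\infty_tL^2$. If $\phi$ is smooth and
bounded together with its derivatives, we may test with $2\phi u^k$ and obtain
\begin{equation}\label{e:approx}
\frac d{dt}\int\phi|u^k|^2+2\cD(u^k;\phi)
=\int|u^k|^2\partial_t\phi+\int\big(|u^k|^2J_ku^k+2p^ku^k\big)\cdot\nabla\phi .
\end{equation}
The choice $\phi=1$ gives the energy equality, so $u^k$ exists for all times. On
each finite interval $(0,T)$ the sequence $u^k$ is bounded in
$L^\infty_tL^2\cap L^2_tH^\alpha$, hence in $L^3\cap L^{10/3}$. Moreover $p^k$ is
bounded in $L^{3/2}$ and $\partial_tu^k$ in $L^\infty_tH^{-3}$.

\medskip
{\bf Step 2: compactness.} By the Arzel\`a--Ascoli theorem and the Aubin--Lions
lemma, along a subsequence $u^k(t)\rightharpoonup u(t)$ in $L^2$ for every
$t\ge0$, and $u^k\to u$ in $L^2(B_R\times(0,T))$ for all $R$ and $T$. By
\eqref{e:comm}, $\cD(v;1-\chi_R)\ge-CR^{-1}\|v\|_{H^\alpha}^2$. Thus
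\eqref{e:approx} with $\phi=1-\chi_R$ gives
\[
\sup_k\,\sup_{t\le T}\int_{|x|>2R}|u^k(x,t)|^2\,dx\le\int_{|x|>R}|u_0|^2+\frac{C(T,u_0)}R .
\]
Hence $u^k\to u$ in $L^2(\RR^3\times(0,T))$ and, by interpolation, in $L^3$ and
in $L^2_tH^1$. It follows that $J_ku^k\to u$ in $L^3$ and that
$p^k\to p:=\sum R_iR_j(u_iu_j)$ in $L^{3/2}$. Along a further subsequence,
$u^k(s)\to u(s)$ strongly in $L^2$ for a.e.\ $s$.

\medskip
{\bf Step 3: the limit.} These convergences give (a)--(c) of
Definition~\ref{d:LH}. Property (d) follows from the energy equality by weak lower
semicontinuity. Finally, integrate \eqref{e:approx} in time with
$0\le\phi\in C_c^\infty(\RR^3\times(0,T))$. The right hand side converges to that
of \eqref{e:LEI}. Split $\int\cD(u^k;\phi)\,dt$ as in \eqref{e:comm}. The first
part is weakly lower semicontinuous. The second converges, because
$[\Lambda^\alpha,\phi]u^k$ converges strongly in $L^2(\RR^3\times(0,T))$. This
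proves \eqref{e:LEI}.\qed

\section{The energy inequality in terms of the extension}\label{a:ext}

We recall the definition in \cite{CDM}, which is based on Yang's higher order
version \cite{Yang} of the Caffarelli--Silvestre extension \cite{CS}. On
$\RR^4_+=\RR^3\times[0,\infty)$ let $\overline\nabla$ be the full gradient and
\[
b:=3-2\alpha,\qquad \Lb:=\Delta_x+\partial_y^2+\frac by\,\partial_y .
\]
The extension $v^*(\cdot,y)$ is the convolution of $v$ with
$y^{2\alpha}(|x|^2+y^2)^{-(3+2\alpha)/2}$, normalized to have integral $1$. The
constant $c_\alpha$ is fixed by
$c_\alpha\int y^b|\Lb v^*|^2=\|\Lambda^\alpha v\|_2^2$. In \cite{CDM} a
Leray--Hopf weak solution is called suitable if, for a.e.\ $t$ and all
$0\le\varphi\in C_c^\infty(\RR^4_+\times(0,T))$ with
$\partial_y\varphi|_{y=0}=0$,
\begin{multline}\label{e:CDM}
\int_{\RR^3}(\phi|u|^2)(\cdot,t)
+2c_\alpha\int_0^t\!\!\int_{\RR^4_+}y^b\,\Lb u^*\cdot\Lb(\varphi u^*)\\
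\le\int_0^t\!\!\int_{\RR^3}\Big(|u|^2\partial_t\phi+(|u|^2+2p)\,u\cdot\nabla\phi\Big),
\qquad\phi:=\varphi|_{y=0}.
\end{multline}
We have multiplied their inequality by $2$ and collected three of its terms by
means of
\begin{equation}\label{e:leibniz}
\Lb(\varphi v^*)=\varphi\,\Lb v^*+2\,\overline\nabla\varphi\cdot\overline\nabla v^*+v^*\,\Lb\varphi .
\end{equation}
Note that $\Lb\varphi$ is bounded, since $\partial_y\varphi|_{y=0}=0$.

\begin{lemma}\label{l:ext}
If $v\in H^\alpha$ and $\varphi\in C_c^\infty(\RR^4_+)$ satisfies
$\partial_y\varphi|_{y=0}=0$, then
\[
c_\alpha\int_{\RR^4_+}y^b\,\Lb v^*\cdot\Lb(\varphi v^*)=\cD(v;\varphi|_{y=0}).
\]
\end{lemma}

\begin{proof}
Let $k_\nu(s):=s^\nu K_\nu(s)$, where $K_\nu$ is the modified Bessel function.
The following facts are in \cite[\S\S10.25--10.32]{NIST}. The function $k_\nu$
decays exponentially at infinity, has a finite positive limit at $0$ if $\nu>0$,
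and satisfies
\[
k_\nu'=-sk_{\nu-1},\qquad k_{-\nu}=s^{-2\nu}k_\nu,\qquad
k_\nu''+\frac{1-2\nu}s\,k_\nu'=k_\nu .
\]
Moreover, by Basset's integral, $\widehat{v^*}(\xi,y)=\theta(|\xi|y)\hat v(\xi)$
with $\theta=k_\alpha/k_\alpha(0)$. From these identities,
\[
\psi:=\theta''+\frac bs\theta'-\theta=-\frac{2k_{\alpha-1}}{k_\alpha(0)},\qquad
\psi''+\frac bs\psi'-\psi=0,\qquad
s^b\psi'=\frac{2k_{2-\alpha}}{k_\alpha(0)} .
\]
In particular $\theta,\theta',\psi$ are bounded and continuous on $[0,\infty)$,
and $s^b\psi'(s)$ has a limit $\ell>0$ as $s\downarrow0$.

The Fourier transform in $x$ turns $\Lb$ into
$L_\xi=y^{-b}\partial_y(y^b\partial_y)-|\xi|^2$. It turns $\Lb v^*$ into
$F\hat v$, where $F(y)=|\xi|^2\psi(|\xi|y)$ and $L_\xi F=0$. Let $\xi\ne0$ and
let $h\in C^1([0,\infty))\cap C^2((0,\infty))$ have $h$, $h'$ and $L_\xi h$
bounded. Since $b>0$, Green's formula gives
\[
\int_0^\infty y^bF\,L_\xi h\,dy=\Big[y^b(Fh'-F'h)\Big]_0^\infty
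=\ell\,|\xi|^{2\alpha}h(0).
\]
For $v$ in the Schwartz class we may take $h=\widehat{v^*}(\xi,\cdot)$ or
$h=\widehat{\varphi v^*}(\xi,\cdot)$. We multiply by $\overline{\hat v(\xi)}$ and
integrate in $\xi$. The first choice gives
$\int y^b|\Lb v^*|^2=\ell\|\Lambda^\alpha v\|_2^2$, so $c_\alpha=1/\ell$. The
second gives the identity of the lemma.

Finally, $\|v^*(\cdot,y)\|_2+\|\overline\nabla v^*(\cdot,y)\|_2\le C\|v\|_{H^1}$
for all $y>0$. By \eqref{e:leibniz}, both sides of the identity are therefore
continuous on $H^\alpha$, and it extends by density.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:equiv}]
By Lemma~\ref{l:ext}, the second term in \eqref{e:CDM} equals
$2\int_0^t\cD(u;\phi)$. To derive \eqref{e:LEI} from \eqref{e:CDM}, take $t$
close to $T$ and $\varphi=\phi(x,t)\eta(y)$, where $\eta\ge0$ is a cut-off equal
to $1$ near $y=0$. Conversely, Lemma~\ref{l:test} with $s$ close to $0$ gives
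\eqref{e:CDM} for every $t\in G$.
\end{proof}

\end{document}
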